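\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\cE}{\mathcal{E}}
\newenvironment{proof}{\noindent\emph{Proof.}}{\hfill$\square$\medskip}

\begin{document}

\title{An exact criterion for the suppression of the quasi-two-dimensional quantum collapse in a transverse trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The attractive potential $\sim -r^{-2}$ causes quantum collapse in two dimensions. Shamriz, Chen and Malomed found, in a planar Gross-Pitaevskii equation, that the quartic Lee-Huang-Yang (LHY) repulsion arrests it. We consider the underlying three-dimensional equation, in which a thread creates the potential and a transverse trap $W(z)$ holds the gas. We prove a necessary and sufficient condition for the suppression of the collapse, valid for any single-well trap and any increasing equation of state. For the LHY term it reads $\int(1+W)^{-1/3}dz<\infty$. In a harmonic trap, neither the LHY term nor the quintic one produces a normalizable ground state (GS). As the thread's radius $\eps$ tends to zero, the whole LHY gas falls onto a filament of length $\sim\eps^{-6/7}$, whose profile is found explicitly. In traps steeper than $|z|^{3}$, and in the planar model, the collapse is suppressed. For purely repulsive nonlinearity we prove that the resulting singular GS is independent of the thread's core and is nonlinearly stable.
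\end{abstract}

\maketitle

\section{Introduction and the model}

A quantum particle moving in a plane in the potential
\begin{equation}
V(r)=-\frac{U_0}{2r^2}  \label{V}
\end{equation}
has no ground state (GS) at any $U_0>0$. This is the two-dimensional (2D) quantum collapse \cite{LL}. With $r$ the distance from the $z$ axis, potential (\ref{V}) acts on polarizable atoms near a charged or current-carrying thread \cite{wire,HS1}.

Sakaguchi and Malomed \cite{HS1} showed that repulsion in a Bose gas can restore the GS. The cubic term of the Gross-Pitaevskii (GP) equation suffices for a point center in 3D, whereas the plane requires a stronger term, such as the quintic one. Shamriz, Chen and Malomed \cite{SCM} proposed to use the quartic Lee-Huang-Yang (LHY) term \cite{Petrov}. In the planar equation they constructed a normalizable GS with
\begin{equation}
u\approx Ar^{-2/3}\quad (r\to0),\qquad A^3=\tfrac12\left(U_0+\tfrac49\right),  \label{core}
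\end{equation}
and found numerically that it is stable. Without the cubic term, its norm scales with the chemical potential as $|\mu|^{-1/3}$.

Later work added a flat background \cite{CM}, and the subject was recently surveyed in Ref.~\cite{review}. Le and Nguyen \cite{LN} obtained the cutoff scaling of the collapse in the planar cubic model. There is also an extensive theory of stationary solutions that are singular at a point \cite{Veron,WD,CF} or on a compact submanifold \cite{GN}. To our knowledge, the 2D collapse has not been analyzed with the transverse coordinate retained, and the stability of the singular GS has not been proved.

The planar equation is derived by freezing the transverse profile of the gas. That profile is known to broaden as the density grows \cite{NPSE,MD}, and here the density is unbounded. A slice at height $z$ in a trap $W(z)$ has chemical potential $\mu-W(z)$, so the planar scaling suggests that it holds a norm $\sim(|\mu|+W)^{-1/3}$. In a harmonic trap the integral of this quantity over $z$ diverges. Our objective is to turn this observation into an exact criterion.

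We start from the scaled 3D equation
\begin{equation}
i\frac{\partial\psi}{\partial t}=-\frac12\nabla^2\psi+\left[V_\eps(r)+W(z)\right]\psi+g(|\psi|^2)\psi .  \label{GP}
\end{equation}
The LHY gas of Ref.~\cite{SCM} has $g(n)=n^{3/2}+\sigma n$, with $\sigma=0,\pm1$, and $W=z^2/(2a_\perp^4)$. Unless stated otherwise, $U_0>0$ and we assume the following.
\begin{itemize}
\item The thread has a core of radius $0<\eps\le1$. The potential $V_\eps$ is bounded, $V_\eps\ge V$, and $V_\eps=V$ for $r\ge\eps$. We set $V_0=V$.
\item $W$ is continuous, $W(0)=0$, and $W$ is monotone on each half-axis and tends to $+\infty$. We write $\ell(E)$ for the length of the interval $\{W<E\}$, and $\mu_*$ for the lowest eigenvalue of $-\frac12\partial_z^2+W$.
\item $g$ is locally Lipschitz and strictly increasing on $[0,\infty)$, with $g(0)=0$ and $g(\infty)=\infty$. The nonmonotone case $\sigma=-1$ is included in Theorems~\ref{T1} and~\ref{T4}.
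\end{itemize}
The planar model is obtained by dropping $z$ and setting $W=0$, $\mu_*=0$, $\ell\equiv1$. Section~II and Theorems~\ref{T1}--\ref{T3} apply to it, with all functions of $z$ omitted.

The norm is $N=\|\psi\|^2=\int|\psi|^2$. For $\eps>0$ the Hamiltonian is
\begin{equation}
H_\eps[\psi]=\int\left[\tfrac12|\nabla\psi|^2+(V_\eps+W)|\psi|^2+G(|\psi|^2)\right],\qquad G(n)=\int_0^n g ,
\end{equation}
on the space $\Sigma=\{\psi\in H^1:\int W|\psi|^2<\infty\}$. Its infimum at norm $N$ is denoted by $e_\eps(N)$. We show that the collapse is suppressed if and only if $J\equiv J(1)$ is finite, where
\begin{equation}
J(m)=\int_m^\infty g^{-1}(E)\,\ell(E)\,\frac{dE}{E^2}  \label{J}
\end{equation}
and $g^{-1}$ is the inverse function.

Section~II derives the necessary estimates. Section~III proves the criterion, constructs the GS and establishes its stability when $J<\infty$, and describes the collapsed state in the harmonic trap. Section~IV concludes and states the limits of the results.

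\section{Analytical considerations}

\subsection{Stationary states and the energy identity}

Let $\Omega$ be the whole space if $\eps>0$, and the region $r>0$ if $\eps=0$. Stationary states $\psi=e^{-i\mu t}u$ obey
\begin{equation}
L_uu=0\ \text{ in }\Omega,\qquad L_u\equiv-\tfrac12\nabla^2+V_\eps+W+g(u^2)-\mu .  \label{stat}
\end{equation}
Solutions, subsolutions and supersolutions are continuous $H^1_{\rm loc}$ functions for which $L_uu$ is, in the weak sense, zero, nonpositive or nonnegative, respectively. If $u>0$ is a solution and $f\in H^1$ has compact support in $\Omega$, integration by parts gives
\begin{equation}
\langle f,L_uf\rangle=\frac12\int u^2\left|\nabla(f/u)\right|^2 .  \label{rep}
\end{equation}
For a supersolution, ``$=$'' becomes ``$\ge$''. This yields a comparison principle of the Brezis-Oswald type \cite{BO}.

\begin{lemma}\label{L1}
Let $u>0$ be a supersolution, and let $w\ge0$ be a subsolution in $L^2$. If $\eps=0$, assume that $w\le u$ near each bounded part of the axis. Then $w\le u$ everywhere.
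\end{lemma}

\begin{proof}
Put $d=(w-u)_+$. Take a compactly supported cutoff $\xi$, equal to 1 in the ball of radius $R$, with $|\nabla\xi|\le1/R$. Testing $L_u(w-u)\le[g(u^2)-g(w^2)]w$ with $\xi^2d$ gives
\[
\langle\xi d,L_u\xi d\rangle+\int\xi^2[g(w^2)-g(u^2)]\,w\,d\le\frac12\int|\nabla\xi|^2d^2\le\frac{\|w\|^2}{2R^2}.
\]
The first term is nonnegative. Letting $R\to\infty$ shows that $d=0$.
\end{proof}

For $\mu<\mu_*$ there are constants $0<\delta\le1$ and $m>0$ such that, as quadratic forms,
\begin{equation}
-\tfrac12\partial_z^2+W-\mu\ \ge\ \delta\,(W+m).  \label{trans}
\end{equation}
Indeed, the left-hand side is at least $\delta W+(1-\delta)\mu_*-\mu$. For $\mu<0$ we may take $\delta=1$ and $m=|\mu|$.

Let $\eps>0$, and let $\mu_\eps^-$ be the bottom of the spectrum of $-\frac12\nabla^2+V_\eps+W$. For $\mu_\eps^-<\mu<\mu_*$ we minimize $H_\eps[\psi]-\mu\|\psi\|^2$ over $\Sigma$. By Eq.~(\ref{trans}), the form of $-\frac12\nabla^2+W-\mu-\frac\delta2(W+m)$ is equivalent to the squared norm of $\Sigma$. The remaining integrand, $[V_\eps+\frac\delta2(W+m)]|\psi|^2+G(|\psi|^2)$, is nonnegative outside a bounded set and bounded below on it. Hence a minimizer exists. It is nonzero, because $\mu>\mu_\eps^-$ and $G(n)=o(n)$ at $n\to0$.

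Replacing $\psi$ by $\min(|\psi|,M)$ does not increase the functional if $g(M^2)\ge\mu+\sup|V_\eps|$. We thus obtain a bounded solution $u_{\eps,\mu}\in\Sigma$, which is positive by the strong maximum principle. By Lemma~\ref{L1} it is the only positive solution in $L^2$, and it increases with $\mu$. Its norm is denoted by $N_\eps(\mu)$.

For $u=u_{\eps,\mu}$, Eq.~(\ref{rep}) extends by density to all $f\in\Sigma$. It gives a decomposition of the kind introduced by Lassoued and Mironescu \cite{LM}:
\begin{gather}
H_\eps[\psi]-H_\eps[u]-\mu\left(\|\psi\|^2-\|u\|^2\right)=\cE_u[\psi]\equiv\int\left[\tfrac12u^2|\nabla(\psi/u)|^2+B(|\psi|^2,u^2)\right],  \label{E}\\
B(n,n_0)=\int_{n_0}^{n}[g(n')-g(n_0)]\,dn'\ge0 .  \notag
\end{gather}
Therefore $u$ is the GS: up to a phase, it is the only minimizer of $H_\eps$ at its norm. The functional $\cE_u$ remains meaningful at $\eps=0$, where $H_\eps$ does not.

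\subsection{Bounds for the norm}

\begin{lemma}\label{L2}
Let $0\le\eps\le1$, and let $u>0$ be a supersolution with any real $\mu$. There is $c>0$, depending only on $U_0$, such that the following hold.

(i) With $E_\mu=\max\{1,\ \pi^2/(2\ell(1)^2)-\mu\}$,
\begin{equation}
\|u\|^2\ge c\int_{E_\mu}^{c/\eps^2}g^{-1}(E)\,\ell(E)\,\frac{dE}{E^2}.  \label{lower}
\end{equation}

(ii) If $\eps=0$, then $u^2\ge\frac12g^{-1}(c/r^2)$ near each bounded part of the axis.

(iii) $\|u\|^2$ has a lower bound that is independent of $\eps$ and diverges as $\mu\uparrow\mu_*$.
\end{lemma}

\begin{proof}
Set $\omega=\sqrt{U_0}/2$, $\Lambda=e^{\pi/\omega}$ and $\gamma=U_0/(8\Lambda^2)$. For $\lambda\ge\eps$, let $\phi_\lambda=\sin[\omega\ln(r/\lambda)]$ in the annulus $\lambda<r<\Lambda\lambda$, and $\phi_\lambda=0$ elsewhere. Then, in the weak sense,
\[
\left(-\tfrac12\nabla^2+V_\eps\right)\phi_\lambda\le-\frac{3U_0}{8r^2}\,\phi_\lambda\le-3E\phi_\lambda,\qquad E\equiv\gamma/\lambda^2 .
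\]
Suppose that $0\le h(z)\le1$ obeys $-\frac12h''+Wh\le E_zh$, with a constant $E_z\le\mu+2E$. Then
\begin{equation}
w=\sqrt{g^{-1}(E)}\;\phi_\lambda(r)\,h(z)  \label{sub}
\end{equation}
is a subsolution, because $g(w^2)\le E$. By Lemma~\ref{L1}, $u\ge w$. The norm of $w$ is $\mathrm{const}\cdot g^{-1}(E)E^{-1}\int h^2dz$, with the constant depending only on $U_0$. Annuli with $\lambda=\Lambda^{-j}$, $j\in\mathbb Z$, are disjoint, so their contributions add. We make three choices of $h$.

(i) Take a single arch of the sine on the interval $\{W<E\}$. Then $E_z=E+\pi^2/(2\ell(E)^2)$ and $\int h^2dz=\ell(E)/2$, and every $E\in[E_\mu,\gamma/\eps^2]$ is admissible. Since $g^{-1}\ell$ is nondecreasing, for $E_j=\gamma\Lambda^{2j}$ we have
\[
\int_{E_{j-1}}^{E_j}g^{-1}(E)\ell(E)\,\frac{dE}{E^2}\le(\Lambda^2-1)\,\frac{g^{-1}(E_j)\ell(E_j)}{E_j}.
\]
Summation over the admissible $j$ gives Eq.~(\ref{lower}).

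(ii) Take $h=\cos(\pi z/4z_0)$ on $|z|<2z_0$, and $\lambda=r/\sqrt\Lambda$. All small $\lambda$ are admissible, $\phi_\lambda(r)=1$, and $h^2\ge1/2$ for $|z|\le z_0$.

(iii) Take the lowest transverse eigenfunction, with $E_z=\mu_*$. The number of admissible annuli with $\lambda\ge1$ diverges as $\mu\uparrow\mu_*$. Each contributes at least a fixed amount, because $g(n)\le Cn$ for small $n$.
\end{proof}

The opposite bound follows from a weighted estimate in the manner of Agmon \cite{Agmon}. We first note a geometric fact. Let $n\ge0$ be any density, let $M>0$ and $0<\lambda\le\infty$, and define $P=r^2[\delta(W+m)+g(n)]$. Then
\begin{equation}
\int_{r<\lambda,\ P<M}n\ \le\ \frac{\pi M}{\delta}\,J\!\left(\max\left\{m,\frac{M}{\delta\lambda^2}\right\}\right).  \label{geom}
\end{equation}
To see this, put $E=M/(\delta r^2)$. The condition $P<M$ implies $E>m$, $W<E$ and $n<g^{-1}(E)$, while $2\pi r\,|dr|=(\pi M/\delta)E^{-2}|dE|$.

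\begin{lemma}\label{L3}
Let $\eps>0$ and $u=u_{\eps,\mu}$. Then
\begin{equation}
N_\eps(\mu)\le2\pi(1+U_0)\,\delta^{-1}J(m).  \label{upper}
\end{equation}
Moreover, every $\psi\in\Sigma$ obeys
\begin{equation}
\int\min(r,1)^2\left[\delta(W+m)+g(|\psi|^2/2)\right]|\psi|^2\le D\equiv4\cE_u[\psi]+\left(1+\tfrac12U_0\right)\|\psi\|^2 .  \label{key}
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta=\min(r,R)$, so that $|\nabla\zeta|\le1$ and $\zeta^2V_\eps\ge-U_0/2$. We use Eq.~(\ref{rep}) with $f=\zeta\psi$, drop the kinetic energy in the plane, and apply Eq.~(\ref{trans}):
\begin{equation}
\int\zeta^2\left[\delta(W+m)+g(u^2)\right]|\psi|^2\le\frac{U_0}{2}\|\psi\|^2+\frac12\int u^2|\nabla(\zeta\psi/u)|^2 .  \label{weighted}
\end{equation}
Taking $\psi=u$ and $R\to\infty$ gives $\int Pn\le\frac12(1+U_0)N_\eps(\mu)$ for $n=u^2$. Hence the set $P<1+U_0$ carries at least half of the norm, and Eq.~(\ref{geom}) yields Eq.~(\ref{upper}).

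For general $\psi$ take $R=1$. The last term in Eq.~(\ref{weighted}) is then at most $2\cE_u[\psi]+\|\psi\|^2$. Monotonicity of $g$ implies $B(n,n_0)\ge\frac n2[g(n/2)-g(n_0)]$, that is, $n\,g(n/2)\le n\,g(n_0)+2B(n,n_0)$. This proves Eq.~(\ref{key}).
\end{proof}

\subsection{The GS family for a finite core}

\begin{lemma}\label{L4}
For $\eps>0$, the function $N_\eps(\mu)$ is a continuous increasing bijection from $(\mu_\eps^-,\mu_*)$ onto $(0,\infty)$. In addition, $\mu_\eps^-\to-\infty$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Whenever the subsolution (\ref{sub}) exists, testing its inequality with $w$ shows that $\mu>\mu_\eps^-$. Hence $\mu_\eps^-<\mu_*$ and $\mu_\eps^-\to-\infty$. For $\mu_1<\mu_2$, the solutions $u_1\le u_2$ are distinct. Testing the equation for each with the other gives
\begin{equation}
\int\left[g(u_2^2)-g(u_1^2)\right]u_1u_2=(\mu_2-\mu_1)\int u_1u_2\le(\mu_2-\mu_1)\|u_2\|^2 .  \label{cont}
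\end{equation}
By monotonicity, the solutions have positive one-sided limits in $L^2$ at each $\mu$. Equation (\ref{cont}) and Fatou's lemma show that both limits equal $u_{\eps,\mu}$, which proves continuity.

Testing Eq.~(\ref{stat}) with $u$ gives $\int g(u^2)u^2\le(\mu-\mu_\eps^-)\|u\|^2$. The monotone limit of $u$ at $\mu\downarrow\mu_\eps^-$ therefore vanishes. Lemma~\ref{L2}(iii) covers the other end of the interval.
\end{proof}

Thus a GS exists for each norm $N$. We denote its chemical potential by $\mu_\eps(N)$.

\section{Results}

\subsection{The criterion}

\begin{theorem}\label{T1}
Fix $N>0$ and $\Delta\ge0$. Let $\psi_\eps$ be any states with norm $N$ and $H_\eps[\psi_\eps]\le e_\eps(N)+\Delta$.

(a) If $J<\infty$, no norm accumulates on the axis:
\[
\lim_{\lambda\to0}\ \sup_{0<\eps\le1}\int_{r<\lambda}|\psi_\eps|^2=0 .
\]

(b) If $J=\infty$, the whole norm falls onto the axis:
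\[
\lim_{\eps\to0}\int_{r<\lambda}|\psi_\eps|^2=N\quad\text{for every }\lambda>0 .
\]
In this case Eq.~(\ref{stat}) with $\eps=0$ has no positive normalizable solution at any $\mu$.

Both statements remain true if a bounded continuous function $b(n)$ is added to $g$, with $J$ still computed from $g$.
\end{theorem}

\begin{proof}
Let $u$ be the GS of norm $N$. By Eq.~(\ref{E}), $\cE_u[\psi_\eps]\le\Delta$, so $D$ in Eq.~(\ref{key}) is bounded uniformly in $\eps$.

(a) By Lemma~\ref{L2}(iii), $\mu_\eps(N)$ stays away from $\mu_*$, so one pair $\delta,m$ serves for all $\eps$. Take $n=|\psi_\eps|^2/2$ and $\lambda<1$. Use Eq.~(\ref{key}) where $P\ge M$, and Eq.~(\ref{geom}) where $P<M$:
\[
\int_{r<\lambda}|\psi_\eps|^2\le\frac DM+\frac{2\pi M}{\delta}\,J\!\left(\frac{M}{\delta\lambda^2}\right).
\]
Now let $\lambda\to0$, and then $M\to\infty$.

(b) Equation (\ref{lower}) with $\eps=0$ proves the nonexistence. It also shows that $N_\eps(\mu)\to\infty$ at each fixed $\mu<\mu_*$, hence $\mu_\eps(N)\to-\infty$. Then Eq.~(\ref{key}), with $\delta=1$ and $m=|\mu_\eps(N)|$, gives $\int\min(r,1)^2|\psi_\eps|^2\to0$.

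Adding $b$ changes the energy of any state by at most $N\sup|b|$, which only enlarges $\Delta$. A positive solution for $g+b$ is a supersolution for $g$ with $\mu$ lowered by $\sup|b|$, so Eq.~(\ref{lower}) still applies.
\end{proof}

The hypotheses involve only the norm and the energy. The conclusions therefore hold uniformly in time for any evolution that conserves the norm and does not increase the energy. The case $\sigma=-1$ is covered, because $n^{3/2}-n$ differs by a bounded function from the admissible $g=\max\{n^{3/2}-n,\ n^{3/2}/2\}$.

For the LHY gas with any $\sigma$, the function $g^{-1}(E)$ is comparable to $E^{2/3}$ at large $E$. Exchanging the integrations over $E$ and $z$ in Eq.~(\ref{J}) turns the criterion into
\begin{equation}
\int_{-\infty}^{\infty}\frac{dz}{[1+W(z)]^{1/3}}<\infty .  \label{LHY}
\end{equation}
For the nonlinearity $|\psi|^{\alpha-1}\psi$, $\alpha\ge3$, in the trap $W\propto|z|^s$, it becomes
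\begin{equation}
\frac{2}{\alpha-1}+\frac1s<1 .
\end{equation}
Thus \emph{the LHY term ($\alpha=4$) suppresses the collapse if and only if $s>3$}. A harmonic trap requires $\alpha>5$, so the quintic term of Ref.~\cite{HS1} also fails in it, with a logarithmic divergence. The nonexistence statement extends to vortices $e^{il\theta}u(r,z)$ with $u>0$ and $l^2<U_0$, since the vorticity only replaces $U_0$ by $U_0-l^2$.

In the planar model the criterion is $\int^\infty dn/g(n)<\infty$. This proves the power-law condition $\alpha>3$ of Ref.~\cite{SCM}, and the failure of $g\sim n\ln n$ noted there. It also locates the exact border: for instance, $g\sim n(\ln n)^{p}$ suffices if and only if $p>1$.

\subsection{Stable ground-state solutions}

\begin{theorem}\label{T2}
Let $J<\infty$. For each $\mu<\mu_*$, Eq.~(\ref{stat}) with $\eps=0$ has a smallest positive solution $u_\mu$. Its norm $N_0(\mu)$ is a continuous increasing bijection from $(-\infty,\mu_*)$ onto $(0,\infty)$, and
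\begin{equation}
C^{-1}J(|\mu|)\le N_0(\mu)\le C\,J(|\mu|)\qquad\text{as }\mu\to-\infty .  \label{Nmu}
\end{equation}
For every $N>0$ and any choice of the cores $V_\eps$, the GS of norm $N$ converges in $L^2$, as $\eps\to0$, to the state $u_\mu$ with $N_0(\mu)=N$.
\end{theorem}

\begin{proof}
Fix $\mu$. By Eq.~(\ref{upper}), the functions $u_{\eps,\mu}$ are bounded in $L^2$. On each compact set away from the axis they obey $-\nabla^2u_{\eps,\mu}\le Cu_{\eps,\mu}$, so they are uniformly bounded there. Elliptic estimates then show that every sequence $\eps\to0$ has a subsequence converging locally in $C^1$ to a solution $u_\mu\in L^2$. The subsolutions (\ref{sub}) and the strong maximum principle give $u_\mu>0$.

Let $\tilde u$ be any positive solution at $\eps=0$. It tends to infinity at the axis by Lemma~\ref{L2}(ii). The bounded function $u_{\eps,\mu}$ is a subsolution of the same equation, because $V\le V_\eps$. Lemma~\ref{L1} gives $u_{\eps,\mu}\le\tilde u$. Hence $u_\mu$ is the smallest positive solution, which depends neither on the subsequence nor on the cores. Since $u_{\eps,\mu}\le u_\mu$, the convergence holds in $L^2$.

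Monotonicity in $\mu$ passes to the limit, and so does the inequality in Eq.~(\ref{cont}). As in Lemma~\ref{L4}, $u_\mu$ is continuous in $L^2$ and $N_0$ is strictly increasing. Lemmas~\ref{L2} and~\ref{L3} give the limits of $N_0$ at both ends. They also give Eq.~(\ref{Nmu}), because $J(2m)\ge J(m)/2$.

Finally, let $N=N_0(\mu)$ and take a small $\eta>0$. For small $\eps$ we have $N_\eps(\mu-\eta)<N<N_\eps(\mu+\eta)$, so the GS of norm $N$ lies between $u_{\eps,\mu-\eta}$ and $u_{\eps,\mu+\eta}$. Let $\eps\to0$, and then $\eta\to0$.
\end{proof}

For the LHY gas with $\sigma\ge0$ in the trap $|z|^s$, $s>3$, Eq.~(\ref{Nmu}) gives $N\sim|\mu|^{1/s-1/3}$ in place of the planar law $|\mu|^{-1/3}$.

The singularity (\ref{core}) of this gas persists at every height. Indeed, substitution shows that $Ar^{-2/3}+C$ is a supersolution if $C^3\ge\max(\mu,0)$, so it bounds $u_\mu$ from above. Lemma~\ref{L2}(ii) gives a lower bound of the same order. Consider rescalings of $\chi=r^{2/3}u_\mu$ about points in a bounded part of the axis. Every limit of them satisfies $0<c'\le\chi\le A$ and
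\[
r^2\nabla^2\chi-\tfrac43r\,\partial_r\chi=2(\chi^3-A^3)\chi .
\]
This equation is invariant under dilations and axial shifts. A further limit therefore attains $\inf\chi$ at an interior point, where the equation forces $\chi\ge A$. Hence $r^{2/3}u_\mu\to A$ as $r\to0$.

We now turn to the dynamics at $\eps=0$. The GS has infinite kinetic and interaction energies, so we use $\cE_u$ in place of the Hamiltonian. This functional is finite, for example, on $u+f$ for any smooth $f$ with compact support away from the axis. No symmetry of the perturbation is assumed.

\begin{theorem}\label{T3}
Let $g(n)=\sum_jc_jn^{p_j}$ be a finite sum with $c_j>0$ and $p_j\ge1$, and let $U_0$ be any real number. Let $u>0$ be a normalizable solution at $\eps=0$ that tends to infinity at the axis, locally uniformly in $z$.

(a) For every $\psi_0\in L^2$ with $\cE_u[\psi_0]<\infty$, Eq.~(\ref{GP}) has a solution $\psi\in C(\mathbb R;L^2)$, in the sense of distributions in $r>0$, such that
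\begin{equation}
\psi(0)=\psi_0,\qquad\|\psi(t)\|=\|\psi_0\|,\qquad\cE_u[\psi(t)]\le\cE_u[\psi_0].  \label{adm}
\end{equation}

(b) For every $\eta>0$ there is $\eta'>0$ with the following property. If $\cE_u[\psi_0]+\bigl|\|\psi_0\|-\|u\|\bigr|<\eta'$, then every solution satisfying Eq.~(\ref{adm}) obeys
\[
\sup_{t\in\mathbb R}\ \inf_{\vartheta}\|\psi(t)-e^{i\vartheta}u\|<\eta .
\]
\end{theorem}

\begin{proof}
(a) Put $\psi=e^{-i\mu t}uv$. The equation becomes $iv_t=\mathcal Av+\beta(|v|^2)v$, where
\[
\mathcal A=-\tfrac12u^{-2}\nabla\cdot u^2\nabla,\qquad\beta(\rho)=\sum_jc_ju^{2p_j}(\rho^{p_j}-1).
\]
We realize $\mathcal A$ as the self-adjoint operator in $\mathcal H=L^2(u^2d\mathbf x)$ defined by the closed form $a(v)=\frac12\int u^2|\nabla v|^2$. Its form domain consists of all $v\in\mathcal H\cap H^1_{\rm loc}(\Omega)$ with $a(v)<\infty$.

For $k\ge2$, define $\beta_k$ by replacing $u$ and $\rho$ in $\beta$ with $\min(u,k)$ and $\min(\rho,k)$. The map $v\mapsto\beta_k(|v|^2)v$ is gauge-invariant, of gradient form, and globally Lipschitz in $\mathcal H$. For such nonlinearities and data in the form domain, there is a global solution $v_k$, continuous in that domain, which conserves the norm and the energy (Theorem 3.3.1 of Ref.~\cite{Caz}). Here the energy is
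\[
\cE_k=a(v)+\int u^2\,\Gamma_k(|v|^2),\qquad\Gamma_k(\rho)=\int_1^\rho\beta_k(\rho')\,d\rho' .
\]
The functions $\Gamma_k\ge0$ increase with $k$ to $B(u^2\rho,u^2)/u^2$. Thus $\cE_k\le\cE_0\equiv\cE_u[\psi_0]$. For $\rho\ge4$ we have $\Gamma_k(\rho)\ge\frac\rho2\beta_k(\rho/2)$, which implies
\begin{equation}
\Gamma_k(\rho)\ge c\,\rho\,\beta_k(\rho),\qquad\Gamma_k(\rho)\ge\tfrac12\rho\;g\!\left(\min(u,k)^2\right),  \label{Gamma}
\end{equation}
with $c>0$ depending only on the $p_j$.

The first inequality makes $\beta_kv_k$ locally equi-integrable in $\Omega$, uniformly in time. Hence $v_k$ is bounded in $H^1_{\rm loc}$, and $u^2\partial_tv_k$ is bounded in $H^{-1}_{\rm loc}+L^1_{\rm loc}$. By the Rellich and Arzel\`a-Ascoli theorems, a subsequence converges in $C([-T,T];L^2_{\rm loc}(\Omega))$ for every $T$, and almost everywhere. The limit $v$ solves the equation. Lower semicontinuity gives $\cE_k[v(t)]\le\cE_0$ for each fixed $k$, and monotone convergence then gives the energy inequality.

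It remains to exclude a loss of norm. For a smooth bounded function $\xi$, the continuity equation gives
\[
\left|\frac{d}{dt}\int\xi\,u^2|v_k|^2\right|\le\sup|\nabla\xi|\,\sqrt{2\cE_0}\,\|\psi_0\| ,
\]
so no norm escapes to infinity in finite time. The second inequality in Eq.~(\ref{Gamma}) gives, for $k\ge M$,
\[
\int_{u>M}u^2|v_k|^2\le4\int_{u>M}u^2+\frac{2\cE_0}{g(M^2)} .
\]
The right-hand side vanishes as $M\to\infty$, and closed bounded parts of $\{u\le M\}$ are compact in $\Omega$. So no norm is lost at the axis either, and $v_k\to v$ in $C([-T,T];\mathcal H)$.

(b) We argue as Cazenave and Lions do \cite{CL}. By Eq.~(\ref{adm}), it suffices to consider a sequence $\psi_k=uv_k$ with $\cE_u[\psi_k]\to0$ and $\|\psi_k\|\to\|u\|$. Then $\nabla v_k\to0$ in $L^2_{\rm loc}(\Omega)$. Since $\Omega$ is connected, a subsequence of $v_k$ converges to a constant, in $L^2_{\rm loc}$ and almost everywhere. Fatou's lemma, applied to $B$, shows that this constant has the form $e^{i\vartheta}$. Thus $\psi_k\to e^{i\vartheta}u$ weakly in $L^2$. The norms converge, so the convergence is strong.
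\end{proof}

By Lemma~\ref{L2}(ii), Theorem~\ref{T3} applies to every LHY state with $\sigma\ge0$ produced by Theorem~\ref{T2}.

It also covers the planar states with $\sigma\ge0$ that Ref.~\cite{SCM} found in a \emph{repulsive} potential, $-4/9<U_0\le0$. To prove their existence for $\mu<0$, write $u=r^{-2/3}\chi$ and $\tau=\ln r$:
\[
\chi_{\tau\tau}-\tfrac43\chi_\tau=2\left(\chi^3-A^3+\sigma r^{2/3}\chi^2+|\mu|r^2\right)\chi .
\]
The constant $\chi=A$ is a supersolution. For large $C$, the function $\chi=A(1-Cr^{2/3})_+$ is a subsolution, since on its support the left-hand side is positive and the right-hand side is nonpositive. The usual monotone iteration on expanding annuli gives a solution between them, which has the form (\ref{core}). As $V\ge0$, comparison with the Bessel function $K_0(\sqrt{2|\mu|}\,r)$ shows that it decays exponentially.

\subsection{Collapsed states in the harmonic trap}

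Finally, we determine the state that replaces the GS of Ref.~\cite{SCM} as $\eps\to0$. Let $W=z^2/(2a_\perp^4)$ and $g=n^{3/2}+\sigma n$, with any $\sigma$, and take a core of fixed shape, $V_\eps(r)=\eps^{-2}V_1(r/\eps)$.

The planar operator $-\frac12\nabla_\perp^2+V_1$ has essential spectrum $[0,\infty)$, and its form is negative on $\phi_\lambda$. It therefore has a simple isolated lowest eigenvalue $-e_0<0$, with a bounded, normalized eigenfunction $\varphi>0$. Define the Thomas-Fermi profile
\begin{equation}
f(z)=\left[\frac{(\nu-W(z))_+}{\kappa}\right]^{1/3},\qquad\kappa=\int\varphi^5\,d^2r ,
\end{equation}
where $\nu\propto N^{6/7}$ is fixed by $\int f^2dz=N$.

\begin{theorem}\label{T4}
As $\eps\to0$,
\begin{equation}
e_\eps(N)=-e_0N\eps^{-2}+\left[\tfrac7{13}\nu N+o(1)\right]\eps^{-12/7}.
\end{equation}
Let $\psi_\eps$ have norm $N$ and energy $e_\eps(N)+o(\eps^{-12/7})$. Put $Z=\eps^{-6/7}$ and $\Phi_\eps(\mathbf r,z)=\eps Z^{1/2}\psi_\eps(\eps\mathbf r,Zz)$. Then $|\Phi_\eps|^2\to n_0\equiv\varphi^2(r)f^2(z)$ in $L^1$.
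\end{theorem}

\begin{proof}
The rescaling preserves the norm and gives
\[
\frac{H_\eps+e_0N\eps^{-2}}{Z^2}=\eps^{-2/7}Q[\Phi]+\frac{\|\partial_z\Phi\|^2}{2Z^4}+\frac\sigma2\,\eps^{4/7}\!\int|\Phi|^4+T[|\Phi|^2].
\]
Here $Q\ge0$ is the form of $-\frac12\nabla_\perp^2+V_1+e_0$, and $T[n]=\int(Wn+\frac25n^{5/2})$.

Take trial states $\varphi(r)F(z)$, with smooth compactly supported $F$ of norm $N$ approximating $f$. They show that the upper limit of the minimum of this expression is at most
\[
T[n_0]=\nu N-\tfrac35\int n_0^{5/2}=\tfrac7{13}\nu N .
\]
We used $\int n_0^{5/2}=\int(\nu-W)f^2dz=\frac{10}{13}\nu N$.

For the states in the theorem, the inequality $|\Phi|^4\le|\Phi|^2+|\Phi|^5$ now shows that $T$ is bounded, that the term with $\sigma$ tends to zero, and that $Q=O(\eps^{2/7})$. Let $F_\eps(z)=\int\varphi\,\Phi_\eps\,d^2r$. The spectral gap gives $\|\Phi_\eps-\varphi F_\eps\|\to0$. With $n=|\Phi_\eps|^2$, and with $B$ taken for $g=n^{3/2}$,
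\begin{align*}
T[n]&=\int\left(W+n_0^{3/2}\right)n-\tfrac35\int n_0^{5/2}+\int B(n,n_0)\\
&\ge\int\left(W+\kappa f^3\right)|F_\eps|^2dz-\tfrac35\int n_0^{5/2}+\int B(n,n_0)+o(1).
\end{align*}
The inequality uses $\int n\,d^2r\ge|F_\eps|^2$ and the boundedness of $n_0$. Since $W+\kappa f^3\ge\nu$ and $\int|F_\eps|^2dz\to N$, we obtain $T[n]\ge T[n_0]+\int B(n,n_0)+o(1)$.

Comparison with the upper bound proves the energy formula and shows that $\int B(n,n_0)\to0$. Every subsequence then has a further one along which $n\to n_0$ almost everywhere. The integrals of $n$ and $n_0$ are equal, so the convergence holds in $L^1$ by Scheff\'e's lemma.
\end{proof}

In the radial direction the gas thus occupies the \emph{linear} bound state of the core. The LHY repulsion only stretches it along the thread, to a length $\sim\eps^{-6/7}$.

\section{Conclusion}

A repulsive nonlinearity suppresses the collapse onto a thread if and only if the integral (\ref{J}) converges. For the LHY gas the outcome is decided by the transverse trap. In the harmonic trap the collapse is complete as $\eps\to0$. In a trap steeper than $|z|^3$, such as a box-like optical trap \cite{box}, it is suppressed. For $\sigma\ge0$ the resulting GS has the $r^{-4/3}$ density singularity predicted in Ref.~\cite{SCM}, does not depend on the core, and is nonlinearly stable. The planar GS with $\sigma\ge0$ is nonlinearly stable for all $U_0>-4/9$.

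The planar model can still be a good approximation for a thread of finite radius. As a heuristic estimate, a planar GS of radius $R$ holds a norm $\sim a_\perp R^{2/3}$, while Eq.~(\ref{lower}) indicates that the region near the thread holds $\sim a_\perp^2\eps^{-1/3}$. The latter dominates when $\eps\lesssim a_\perp^3/R^2$, which is about 2~nm for the values $a_\perp=0.6~\mu$m and $R=10~\mu$m quoted in Ref.~\cite{SCM}. What fails in the harmonic trap is the existence of a GS in the limit of zero core radius.

All the results concern the GP equation with the potential of a thread. Attraction to a point charge is three-dimensional at distances below $a_\perp$, where the mechanism of Ref.~\cite{HS1} applies instead. We have not proved uniqueness of the time-dependent solutions in Theorem~\ref{T3}, or Theorems~\ref{T2} and~\ref{T3} for $\sigma=-1$. These questions, and the stability of singular vortices in steep 3D traps, are natural extensions of the analysis.

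\end{document}
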